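\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,microtype}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Discrete monoids of self-maps]{Discrete monoids of self-maps classify manifold bundles and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SF}{\mathcal{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\CE}{\mathbf{CE}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{Id}
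\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\hAut}{hAut}

\begin{document}

\begin{abstract}
It is proved that the closure of the homeomorphism group of a compact manifold, regarded as a discrete monoid, has the same classifying space as the topological group of homeomorphisms, up to weak homotopy equivalence. Passing to the closure thus turns the homology equivalence of Mather and Thurston into a homotopy equivalence. We also prove that every small full category of locally contractible compact metric spaces, with its mapping spaces, is a Dwyer--Kan localization of its underlying ordinary category. In both cases, ordinary and enriched homotopy colimits agree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Presentation}
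Gaucher compares in \cite{Gau19} two monoids of reparametrizations: the group $\G$ of increasing homeomorphisms of $[0,1]$, and its closure $\M$, made of the nondecreasing surjections. Both are contractible, and he proves that enriched diagrams over either of them have the homotopy theory of spaces. They differ once their topology is forgotten. The ordinary homotopy colimit of a point over $\G$ is a nontrivial Eilenberg--Mac~Lane space. Over $\M$ it is contractible, by an argument of Lawson \cite{Law18} \cite[Theorem~8.1]{Gau19}. The enrichment is therefore needed for $\G$, and it can be dispensed with for $\M$.

Lawson's argument contracts the classifying space by two natural transformations, so it concerns a situation where there is no homotopy to recover. We show that the same phenomenon occurs for every compact manifold, where the homotopy type to be recovered is very rich.

Let $X$ be a compact topological manifold. Let $\G(X)$ be the topological group of homeomorphisms of $X$ fixing $\partial X$ pointwise, and let $\M(X)$ be its closure in the monoid of all continuous self-maps. For $X=[0,1]$, these are $\G$ and $\M$. For $X$ closed, $\M(X)$ is the monoid of cell-like self-maps. As in \cite{Gau19}, the subscript $0$ means that the topology is forgotten. Here is the main theorem.

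\begin{thmN} (Theorem~\ref{main})
For every compact topological manifold $X$, the maps
\[B\M(X)_0\longrightarrow B\M(X)\longleftarrow B\G(X)\]
are weak homotopy equivalences.
\end{thmN}

Fibre bundles with fibre $X$ are thus classified by the nerve of an abstract monoid of self-maps of $X$. It follows that the ordinary category of closed $n$-manifolds and cell-like maps is a model of the moduli space $\coprod_X B\Homeo(X)$. Also, the space of manifold structures on the homotopy type of a closed manifold $Z$ is the classifying space of an explicit poset of equivalence relations on $Z$ (Corollary~\ref{moduli}).

The second theorem deals with arbitrary continuous maps.

\begin{thmN} (Theorem~\ref{maps} and Corollary~\ref{haut})
Let $\PP$ be the enriched category of all continuous maps between the members of any set of locally contractible compact metric spaces. Then $\PP$ is the Dwyer--Kan localization of the ordinary category $\PP_0$ at the homotopy equivalences. For every such space $X$, the monoid $\hAut(X)$ of self-homotopy equivalences satisfies $B\hAut(X)_0\simeq B\hAut(X)$.
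\end{thmN}

For a category closed under products with simplices, the first assertion goes back to Dwyer and Kan \cite{DK80}. Here no cylinder is available, and $\PP$ may have a single object. For example, the whole homotopy type of the space of self-maps of $S^2$ is obtained by inverting one element of the abstract monoid of these maps.

\subsection*{Motivation}
The comparison of multipointed $d$-spaces with flows, for which \cite{Gau19} was written, has since been completed for both $\G$ and $\M$ \cite{Gau24}. We take up the general question behind that paper: when does the topology of an indexing category matter for homotopy theory? Over the categories above, and over their opposites, the answer is given by Theorem~\ref{diagrams}. An ordinary diagram inverting the appropriate maps is equivalent to an enriched one in an essentially unique way, and the two homotopy colimits agree.

The same question has a long history in geometric topology. The closest result to our main theorem is the theorem of Mather and Thurston \cite{Mat71,Thu74,McD80}: for $X$ closed, the map $B\G(X)_0\to B\G(X)$ is acyclic. It serves, for instance in \cite{DWW03}, to extend to families some constructions which are only functorial in the ordinary sense. This map cannot be a homotopy equivalence in positive dimension, because of fundamental groups. Together with Theorem~\ref{main}, it shows that \textit{the inclusion of the homeomorphism group in its closure realizes Quillen's plus construction}. Our proof does not use the Mather--Thurston theorem.

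Other discrete models are known. Segal \cite{Seg78} identifies the classifying space of the discrete monoid of self-embeddings of $\mathbb{R}^n$ with Haefliger's space. McDuff \cite{McD79} realizes every connected homotopy type by a monoid constructed for that purpose. Categories of polyhedra of unbounded dimension and simple maps model the Whitehead spaces of stable pseudoisotopy theory \cite{Hat75,Ste86,WJR13}. Mn\"ev \cite{Mne07} models $BPL(X)$ by a category of ball complexes, also by a fragmentation argument. We know of no earlier statement of either of the two theorems above.

Two ideas are borrowed. The first is Thurston's fragmentation \cite{Thu74} (see also \cite[Appendix~B]{MW12}): a family with $d$ parameters can be deformed so that, locally, it varies on a bounded number of small sets. The second is Lawson's use of a noninjective map as a natural transformation. We collapse the small sets so as to make the family constant, and we choose the collapses so that they form a strictly commutative diagram. Thurston's formula does not preserve $\M(X)$, so for the main theorem it is replaced by a patching construction for cell-like maps.

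\subsection*{Outline of the paper}
Section~\ref{reminder} fixes the notation and states the two results of manifold topology that we need. Section~\ref{cones} gives a criterion for an enriched category to be a localization of its underlying category. Section~\ref{collapses} constructs compatible systems of collapses. Section~\ref{spaces} proves the theorem on continuous maps. Section~\ref{small} contains the patching construction. Section~\ref{mainsec} proves the main theorem and its consequences. Section~\ref{conclusion} discusses the limits of the results.

\section{Notations, conventions and prerequisites}
\label{reminder}

We refer to \cite{Lur09} for $\infty$-categories and to \cite{Gau19} for enriched diagrams.
\begin{itemize}
\item $\Top$ is the category of $\Delta$-generated spaces, and enriched means enriched over $\Top$.
\item For compact metric spaces, $\TOP(X,Y)$ is the space of continuous maps with the uniform distance. We only map polyhedra into such spaces and their subspaces, so their $\Delta$-kelleyfication is left implicit.
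\item $\PP_0$ is the underlying category of a small enriched category $\PP$, and $\PP_\infty$ is the coherent nerve of $\Sing\PP$. The classifying space $B\PP$ is the realization of $\PP_\infty$. A monoid is a category with one object.
\item $\PP$ \textit{is the localization of $\PP_0$ at $\W$} if $N\PP_0\to\PP_\infty$ is an $\infty$-categorical localization at $\W$. This notion is self-dual, and it implies $B\PP_0\simeq B\PP$.
\item A space is \textit{locally contractible} if every neighborhood $U$ of a point contains a neighborhood of this point which is contractible in $U$.
\item For a self-map $f$, put $\|f\|=\dist(f,\id)$. We have $\|fg\|\leq\|f\|+\|g\|$, and $\dist(fh,gh)=\dist(f,g)$ for $h$ surjective.
\item Two maps $f,f'$ \textit{agree over} a subset $S$ of their target if $f^{-1}(y)=f'^{-1}(y)$ for all $y\in S$. This equivalence relation is preserved by precomposition.
\item For a finite poset $P$, the polyhedron $|P|$ consists of the functions $t:P\to[0,1]$ of sum $1$ whose support is a chain. The dimension of $P$ is that of $|P|$. After choosing a numbering $p_1,p_2,\dots$ of $P$, we put $s_i(t)=t(p_1)+\dots+t(p_i)$, with $s_0=0$. If $\dim P\leq d$, the numbers $s_i(t)$ take at most $d$ values different from $0$ and $1$.
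\item A \textit{subdivision} $P'$ of $P$ is the poset of closed simplices of an iterated barycentric subdivision of $|P|$. We identify $|P'|$ with $|P|$, and $|P'_{\leq\tau}|$ with $\tau$. The monotone map $\mu:P'\to P$ takes $\tau$ to the greatest vertex of the smallest simplex of $|P|$ containing $\tau$.
\end{itemize}

We will use Kan's simplicial approximation \cite{Kan57}: every map from $(D^k,S^{k-1})$ to the realization of a pair of simplicial sets is homotopic to the realization of a map defined on $(\Sd^r\Delta^k,\Sd^r\partial\Delta^k)$ for some $r\geq1$. The latter pair is the nerve of a pair $(P,Q)$, where $P$ is a finite poset and $Q$ is a lower set.

\begin{thm} \cite{Cer69} \cite[Corollary~1.1 and Theorem~5.1]{EK71} \label{EK}
Let $X$ be a compact manifold with a metric.
\begin{enumerate}
\item The group $\G(X)$ is locally contractible.
\item Let $O\subset X\setminus\partial X$ be open, let $C\subset O$ be compact and let $\eps>0$. There is $\delta>0$ such that every embedding $v:O\to X\setminus\partial X$ moving points by less than $\delta$ is equal on $C$ to some $\theta\in\G(X)$ with $\|\theta\|<\eps$.
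\end{enumerate}
\end{thm}

These are standard forms of the cited results. For (1), a collar provides a local section of $\Homeo(X)\to\Homeo(\partial X)$, so $\G(X)$ is locally a retract of $\Homeo(X)$. For (2), Edwards and Kirby deform $v$, with compact support, to a nearby embedding $v'$ which is the identity on $C$, and one extends $vv'^{-1}$ by the identity.

A nonempty compact subset of a manifold is \textit{cell-like} if it is contractible in each of its neighborhoods. A map is \textit{cell-like} if it is proper and all its point inverses are cell-like.

\begin{thm} \cite{Arm71,Sie72,Qui82} \label{CEA}
Let $v:U\to V$ be a cell-like map between metric $n$-manifolds without boundary, and let $\eta:V\to(0,\infty)$ be continuous. There is a homeomorphism $h:U\to V$ with $\dist(h(x),v(x))<\eta(v(x))$ for all $x$.
\end{thm}

For $n=3$, the original statement needs a hypothesis excluding fake cells, which holds by the Poincar\'e conjecture.

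\section{On coherent cones}
\label{cones}

Let $\C$ be a small category and let $A:\C\to\Top$ be a functor. Write $A_0$ for the same functor with the discrete topologies. The letter $\W$ always denotes a subcategory containing all identities.

\begin{defn}
A {\rm cone} of $A$ on a finite poset $P$ is a pair $(y,f)$, where $y:P\to\C$ is a functor with transition maps $y_{pq}:y_p\to y_q$, and $f$ is a family of continuous maps $f_p:|P_{\leq p}|\to A(y_p)$ such that
\[f_q(t)=A(y_{pq})(f_p(t))\qquad\hbox{for }p\leq q\hbox{ and }t\in|P_{\leq p}|.\]
It is {\rm strict on} a lower set $Q$ if $f_p$ is constant for all $p\in Q$. It is {\rm strict} if it is strict on $P$.
\end{defn}

Cones can be pulled back along monotone maps. The cones on the ordinals $[k]$ form a simplicial set $E(A)$, and a cone on $P$ is the same thing as a map $NP\to E(A)$. This simplicial set is the relative nerve of $\Sing A$ \cite[Section~3.2.5]{Lur09}. Thus $E(A)\to N\C$ is the left fibration classified by $\Sing A$, and $E(A)$ is the homotopy colimit of $A$ \cite[Corollary~3.3.4.6]{Lur09}. A cone is strict on $Q$ if and only if it takes $NQ$ into $E(A_0)$.

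We use three \textit{moves} on a cone $(y,f)$ which is strict on $Q$.
\begin{itemize}
\item A \textit{homotopy} replaces $f=f^0$ by $f^1$, where $(y,f^s)_{s\in[0,1]}$ is a continuous family of cones and $f_p^s$ is independent of $s$ for $p\in Q$.
\item A \textit{transformation} replaces $(y,f)$ by $(y',A(w)f)$ for a natural transformation $w:y\Rightarrow y'$.
\item A \textit{subdivision} replaces $P$ by a subdivision $P'$, the set $Q$ by the set of simplices lying in $|Q|$, and $(y,f)$ by $(y\mu,(f_{\mu\tau}|_\tau)_\tau)$.
\end{itemize}

\begin{defn}
The functor $A$ is {\rm $\W$-strictifiable} if every cone which is strict on a lower set can be made strict by finitely many moves, all the transformations having their components in $\W$.
\end{defn}

\begin{prop} \label{moves}
A move does not change the homotopy class of the map of pairs $(|P|,|Q|)\to(|E(A)|,|E(A_0)|)$. In particular, if $A$ is $\W$-strictifiable, then $E(A_0)\subset E(A)$ is a weak equivalence.
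\end{prop}

\begin{proof}
We have $|(P\times[1])_{\leq(p,1)}|=|P_{\leq p}|\times[0,1]$. A homotopy defines a cone on $P\times[1]$, whose functor is $y$ composed with the projection, by $f_{(p,0)}=f_p^0$ and $f_{(p,1)}(t,s)=f_p^s(t)$. A transformation defines one, whose functor is given by $w$, by $f_{(p,0)}=f_p$ and $f_{(p,1)}(t,s)=A(w_p)(f_p(t))$. Both cones are strict on $Q\times[1]$.

Consider a subdivision. For $t\in\tau$, the points $t$ and $|\mu|(t)$ lie in the smallest simplex of $|P|$ containing $\tau$. Straight lines therefore give a homotopy of pairs from $|\mu|$ to the identity. They also give a homotopy of cones from the pullback of $(y,f)$ along $\mu$ to the subdivided cone.

The last assertion follows by simplicial approximation: every map from $(D^k,S^{k-1})$ to $(|E(A)|,|E(A_0)|)$ can be deformed, as a map of pairs, into $|E(A_0)|$.
\end{proof}

\begin{thm} \label{criterion}
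Let $\PP$ be a small enriched category, and suppose that the maps of $\W\subset\PP_0$ are invertible in $\PP_\infty$. Then $\PP$ is the localization of $\PP_0$ at $\W$ in each of the following cases:
\begin{enumerate}
\item all the functors $\PP(X,-):\PP_0\to\Top$ are $\W$-strictifiable;
\item $\W=\PP_0$ and all the simplicial sets $E(\PP(X,-))$ are weakly contractible.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma:N\PP_0\to\LL$ be the localization at $\W$. The induced functor $\Phi:\LL\to\PP_\infty$ is essentially surjective. Fix $X$ and put $A=\PP(X,-)$. We claim that the map of left Kan extensions $\gamma_!A_0\to\gamma_!A$ is an equivalence. By the pointwise formula, its value at $z\in\LL$ is the inclusion
\begin{equation}\label{kan}
\LL_{/z}\times_\LL E(A_0)\subset\LL_{/z}\times_\LL E(A).
\end{equation}

In case (1), represent a relative homotopy class by a map defined on a pair $(NP,NQ)$. This is a cone which is strict on $Q$, together with a lift of $NP\to\LL$ to $\LL_{/z}$. The lift can be carried along each move. For a homotopy it is kept fixed, and for a subdivision it is composed with $\mu$. A transformation with components in $\W$ gives an equivalence in $\Fun(NP,\LL)$. This equivalence can be lifted with a prescribed source, because $\Fun(NP,\LL_{/z})\to\Fun(NP,\LL)$ is a right fibration, hence an isofibration. The class can therefore be deformed into the left-hand side of \eqref{kan}.

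In case (2), $\LL$ is a Kan complex and $\LL_{/z}\to\LL$ is a Kan fibration. The simplicial set $E(A_0)=N(X{\downarrow}\PP_0)$ is weakly contractible, so $E(A_0)\subset E(A)$ is a weak equivalence. By right properness, so is \eqref{kan}. The claim is proved.

Now $\gamma_!A_0\simeq\LL(\gamma X,-)$. Moreover $A\simeq\gamma^*\PP_\infty(X,\Phi-)$, and $\gamma^*$ is fully faithful, so $\gamma_!A\simeq\PP_\infty(X,\Phi-)$. The resulting natural equivalence $\LL(\gamma X,-)\to\PP_\infty(X,\Phi-)$ preserves the identity of $X$. By the Yoneda lemma, it is the map induced by $\Phi$. Hence $\Phi$ is fully faithful.
\end{proof}

\section{Systems of collapses}
\label{collapses}

An \textit{$(N,\eps)$-family} in a metric space $Y$ is a family $\SF$ of at most $N$ subsets of diameter less than $\eps$. Two maps $f,f'$ with target $Y$ are \textit{$\SF$-close} if, whenever $f(x)\neq f'(x)$, some member of $\SF$ contains both values. In this case, $gf$ and $gf'$ are $g(\SF)$-close for every $g$, and $gf=gf'$ if $g$ is constant on each member of $\SF$.

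\begin{defn}
Let $K$ be a closed subset of a compact metric space $Y$. A monoid of continuous self-maps of $Y$ {\rm has enough collapses along $K$} if, for every $x\in K$ and every open neighborhood $U$ of $x$, it contains a map $w$ which is constant near $x$, is the identity outside $U$, and satisfies $w(U)\subset U$. We omit $K$ when $K=Y$.
\end{defn}

\begin{prop} \label{onecollapse}
Consider a monoid having enough collapses along $K$. For all $N$ and $\eps>0$, there is $\delta>0$ with the following property. For every $(N,\delta)$-family $\SF$ whose members meet $K$, the monoid contains a map $w$ which is constant on each member of $\SF$, and which is $\SF'$-close to the identity for some $(N,\eps)$-family $\SF'$ whose members meet $K$.
\end{prop}

\begin{proof}
Let $(x_1,\dots,x_N)\in K^N$. Choose disjoint open neighborhoods of diameter less than $\eps$ of the distinct points among the $x_i$. They form a family $\SF'$. Choose a collapse in each of them, and let $w$ be the composite. It is $\SF'$-close to the identity, and it is constant on each ball $B(x_i,2r)$ for some $r>0$.

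Finitely many of the open sets $\prod_iB(x_i,r)$ obtained in this way cover $K^N$. Let $\delta$ be the least of their radii. Given a nonempty family $\SF$, pick a point of $K$ in each member, with repetitions if necessary. The resulting tuple lies in one of these products, and the corresponding map $w$ works. For an empty family, take the identity.
\end{proof}

In the next statement, it is essential that $\delta$ does not depend on the size of the poset $R$.

\begin{prop} \label{absorb}
Consider finitely many compact metric spaces $Y$, each with a closed subset $K_Y$ and a monoid $\W_Y$ having enough collapses along $K_Y$. Let $\Gamma$ be a finite set of continuous maps between the pairs $(Y,K_Y)$. For all integers $N,D$ and all $\eps>0$, there is $\delta>0$ with the following property.

Let $R$ be a finite poset in which each element has at most $D$ elements strictly below it. Let $y$ be a functor on $R$ with transition maps in $\Gamma$. For each $r\in R$, let $\SF_r$ be an $(N,\delta)$-family in $y_r$ whose members meet $K_{y_r}$. Then there are maps $w_r\in\W_{y_r}$ with $\|w_r\|<\eps$, constant on each member of $\SF_r$, such that
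\[w_r\,y_{qr}\,w_q=w_r\,y_{qr}\qquad\hbox{for all }q<r.\]
\end{prop}

\begin{proof}
Put $N_0=N$ and $N_k=N+DN_{k-1}$. Put $\eps_D=\eps$ and proceed by descending induction. Given $\eps_k$, let $\delta_k$ satisfy Proposition~\ref{onecollapse} for $(N_k,\eps_k)$ in all the spaces $Y$. Choose $\eps_{k-1}\leq\eps_k$ so that the maps of $\Gamma$ take sets of diameter less than $\eps_{k-1}$ to sets of diameter less than $\delta_k$. Let $\delta=\min(\delta_0,\dots,\delta_D)$.

We construct $w_r$ by induction on the number $k$ of elements strictly below $r$. At the same time, we construct an $(N_k,\eps_k)$-family $\SF'_r$, whose members meet $K_{y_r}$, such that $w_r$ is $\SF'_r$-close to the identity. It suffices to apply Proposition~\ref{onecollapse} to
\[\SF_r\cup\bigcup_{q<r}y_{qr}(\SF'_q),\]
which is an $(N_k,\delta_k)$-family. The maps $y_{qr}w_q$ and $y_{qr}$ are $y_{qr}(\SF'_q)$-close, so they become equal after composition with $w_r$.
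\end{proof}

\section{Categories of locally contractible compact spaces}
\label{spaces}

Let $\C$ be a small category whose objects are compact metric spaces and whose morphisms are some of the continuous maps. Let $Z$ be a compact metric space. Let $A\subset\TOP(Z,-)$ be a subfunctor on $\C$ such that each $A(Y)$ is a union of path components. The following proposition is Thurston's fragmentation.

\begin{prop} \label{fragment}
Let $(y,f)$ be a cone of $A$ on a poset $P$ of dimension $d$, strict on $Q$, and let $\delta>0$. After a homotopy and a subdivision, there is for each simplex $\tau$ a $(2d+2,\delta)$-family $\SF_\tau$ such that the maps $f_\tau(t)$, $t\in\tau$, are pairwise $\SF_\tau$-close.
\end{prop}

\begin{proof}
A nondecreasing surjection $\phi:[0,1]\to[0,1]$ acts on $|P|$ by the formula $s_i(\phi\cdot t)=\phi(s_i(t))$. The support of $\phi\cdot t$ is contained in that of $t$, so every subcomplex is preserved.

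Let $\rho>0$. Take a partition of unity $\chi_1,\dots,\chi_m$ on $Z$ with supports of diameter less than $\rho$. For $x\in Z$, let $\phi_x$ be the nondecreasing surjection which is affine on each $J_j=[(j-1)/m,j/m]$ and increases there by $\chi_j(x)$. We can assume that $\|\phi_x\|<\rho$ for all $x$. Indeed, if the partition of unity is divided by an integer $r>1/\rho$ and listed $r$ times in succession, then $\phi_x$ fixes the multiples of $1/r$. Put
\[f_p^s(t)(x)=f_p\bigl(((1-s)\id+s\phi_x)\cdot t\bigr)(x).\]
This expression is continuous in $(s,t,x)$, compatible with the maps $y_{pq}$, and independent of $s$ for $p\in Q$. Since $A(y_p)$ is a union of path components, it defines a homotopy of cones.

Fix $t_0\in|P|$. Call $j$ active if $J_j$ contains one of the numbers $s_i(t_0)$. There are at most $2d+2$ active indices. Choose an open neighborhood $O$ of $t_0$ on which each $s_i$ stays within $\rho$ of $s_i(t_0)$, and within the union of the intervals $J_j$ containing $s_i(t_0)$. If $\chi_j(x)=0$ for all active $j$, then $\phi_x\cdot t$ is independent of $t\in O$. The maps $f^1_p(t)$ for $t\in O\cap|P_{\leq p}|$ are therefore pairwise close with respect to the sets
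\[S_j=\{f_p(\phi_x\cdot t)(x)\mid t\in O\cap|P_{\leq p}|,\ \chi_j(x)\neq0\},\qquad j\hbox{ active}.\]
In this formula, $x$ varies by less than $\rho$, and each $s_i(\phi_x\cdot t)$ varies by less than $4\rho$. The finitely many maps $(t,x)\mapsto f_p(t)(x)$ are uniformly continuous. Hence all the sets $S_j$ have diameter less than $\delta$ if $\rho$ was chosen small enough. Finally, subdivide until each simplex lies in one of the sets $O$.
\end{proof}

\begin{prop} \label{strict}
Let $\W\subset\C$ be such that every monoid $\W(Y,Y)$ has enough collapses. Then $A$ is $\W$-strictifiable.
\end{prop}

\begin{proof}
Consider a cone on a poset of dimension $d$, strict on a lower set. Let $\Gamma$ be its set of transition maps. Let $\delta$ be given by Proposition~\ref{absorb} for $N=2d+2$, $D=2^{d+1}$ and $\eps=1$. Apply Proposition~\ref{fragment}, and call the resulting cone $(y,f)$. Its transition maps still belong to $\Gamma$, and each simplex has fewer than $D$ faces.

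Proposition~\ref{absorb} gives maps $w_\tau\in\W(y_\tau,y_\tau)$ such that $w_\tau f_\tau(t)$ is independent of $t\in\tau$, and such that $w_\tau y_{\sigma\tau}w_\sigma=w_\tau y_{\sigma\tau}$ for $\sigma<\tau$. Define
\[y'_\tau=y_\tau,\qquad y'_{\tau\tau}=\id,\qquad y'_{\sigma\tau}=w_\tau y_{\sigma\tau}\quad\hbox{for }\sigma<\tau.\]
This is a functor, because for $\sigma<\tau<\upsilon$ we have
\[y'_{\tau\upsilon}y'_{\sigma\tau}=w_\upsilon y_{\tau\upsilon}w_\tau y_{\sigma\tau}=w_\upsilon y_{\tau\upsilon}y_{\sigma\tau}=y'_{\sigma\upsilon}.\]
The equalities $y'_{\sigma\tau}w_\sigma=w_\tau y_{\sigma\tau}$ say that $w:y\Rightarrow y'$ is natural. The transformed cone $(y',wf)$ is strict.
\end{proof}

\begin{thm} \label{maps}
Let $\PP$ be a small enriched category of locally contractible compact metric spaces and continuous maps, such that each $\PP(X,Y)$ is a union of path components of $\TOP(X,Y)$. Then $\PP$ is the localization of $\PP_0$ at the self-maps homotopic to an identity. It is also the localization at all the maps having a homotopy inverse in $\PP$.
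\end{thm}

\begin{proof}
Let $U$ be an open neighborhood of a point $x$ of an object $Y$. Choose an open neighborhood $V\subset U$ of $x$ and a homotopy $H:V\times[0,1]\to U$ from the inclusion to a constant map. Choose $\chi:Y\to[0,1]$ with support in $V$ and equal to $1$ near $x$. The map $x'\mapsto H(x',\chi(x'))$, extended by the identity, is constant near $x$, preserves $U$, and is homotopic to the identity. Both classes of maps in the statement thus provide enough collapses. We conclude by Proposition~\ref{strict} and Theorem~\ref{criterion}(1).
\end{proof}

\begin{cor} \label{haut}
For every locally contractible compact metric space $X$, the map $B\hAut(X)_0\to B\hAut(X)$ is a weak homotopy equivalence.
\end{cor}

\begin{cor}
Let $X$ be a closed connected manifold of positive dimension. Let $c:X\to X$ be the radial map which, in some chart $\mathbb{R}^n\subset X$, collapses the unit ball to the origin, stretches the shell $1\leq|x|\leq2$ linearly over the ball of radius $2$, and is the identity elsewhere. Then $\TOP(X,X)$ is the localization of $\TOP(X,X)_0$ at the single map $c$.
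\end{cor}

\begin{proof}
A homeomorphism of $X$ can take the origin to any point, and the ball of radius $2$ into any neighborhood of this point. The monoid generated by the conjugates of $c$ therefore has enough collapses. Inverting it is the same as inverting $c$. Apply Proposition~\ref{strict} and Theorem~\ref{criterion}(1).
\end{proof}

\section{Small diagrams of cell-like maps}
\label{small}

Let $X$ be a compact manifold of dimension $n\geq1$, with a metric. The radial collapses of coordinate balls are limits of homeomorphisms. So $\M(X)$ has enough collapses along every compact subset of $X\setminus\partial X$.

Every $f\in\M(X)$ is cell-like. Indeed, $f$ is surjective, and $f^{-1}(y)$ has arbitrarily small neighborhoods of the form $h^{-1}(B)$, where $B$ is a contractible neighborhood of $y$ and $h$ is a homeomorphism close to $f$. Conversely, \textit{a cell-like self-map of $X$ which agrees with the identity over a neighborhood of $\partial X$ belongs to $\M(X)$}. To see this, apply Theorem~\ref{CEA} over $X\setminus\partial X$ with a small function $\eta$ tending to $0$ at the boundary, and extend by the identity.

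The next proposition is known \cite{EW42,Hav74}. We recall the argument.

\begin{prop} \label{dense}
The inclusion $\G(X)\subset\M(X)$ is a weak homotopy equivalence. For every $\eps>0$, there is $\delta>0$ such that every map from a compact polyhedron to $\{f\in\M(X)\mid\|f\|<\delta\}$ is null-homotopic in $\{f\in\M(X)\mid\|f\|<\eps\}$.
\end{prop}

\begin{proof}
The metric of $\G(X)$ is right invariant. By Theorem~\ref{EK}(1), for every $\eps>0$, all subsets of $\G(X)$ of small enough diameter contract within subsets of diameter less than $\eps$.

Let $f:(L,L')\to(\M(X),\G(X))$ be a map from a compact polyhedral pair. Triangulate the pair $(L,L')\times(0,1]$ so that the diameters of the simplices tend to $0$ near $L\times\{0\}$. Put $F(x,s)=f(x)$ for $x\in L'$. Send every other vertex $(x,s)$ to an element of $\G(X)$ within $s$ of $f(x)$. By induction on the dimension and by the uniform property above, $F$ extends with values in $\G(X)$ over all simplices close enough to $L\times\{0\}$, and the diameters of their images can be made to tend to $0$ near $L\times\{0\}$. We obtain a homotopy $F:L\times[0,s_0]\to\M(X)$ of $f$, fixed on $L'$, with values in $\G(X)$ for $s>0$. Both assertions follow.
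\end{proof}

\begin{prop} \label{glue}
Let $C_i\subset V_i\subset X$ for $0\leq i\leq r$, where $C_i$ is compact, $V_i$ is open, and $C_0$ is a neighborhood of $\partial X$. For every $\eps>0$, there is $\delta>0$ with the following property. Let $u_0=\id$ and $u_1,\dots,u_r\in\M(X)$ satisfy $\|u_i\|<\delta$, and suppose that $u_i$ and $u_j$ agree over $V_i\cap V_j$ for all $i,j$. Then there is $u\in\M(X)$ with $\|u\|<\eps$ which agrees with $u_i$ over $C_i$ for all $i$.
\end{prop}

\begin{proof}
We can suppose that $C=\bigcup C_i$ is nonempty. Choose open sets $V'_i\supset C_i$ with closure in $V_i$, and put $V=\bigcup V'_i$. Choose a compact neighborhood $B\subset V$ of $C$, and a compact neighborhood $F\subset V\setminus C$ of the frontier of $B$ in $X$. By compactness, there is $\kappa>0$ such that:
\begin{itemize}
\item the $\kappa$-neighborhood of $V'_i$ lies in $V_i$;
\item the $\kappa$-ball around any point of $B$ lies in some $V'_i$;
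\item if $x\in B$, $x'\notin B$ and $\dist(x,x')<\kappa$, then $x,x'\in F$.
\end{itemize}
These choices do not depend on the maps $u_i$.

Suppose that $2\delta<\kappa$. If $u_i(x)\in V'_i$ and $u_j(x)\in V'_j$, then $u_i(x)\in V_i\cap V_j$, so $u_i(x)=u_j(x)$. The $u_i$ thus define a continuous map $v$ from $U=\bigcup u_i^{-1}(V'_i)$ to $V$, which agrees with $u_i$ over $V'_i$. It is therefore cell-like. The open sets $V\setminus C$ and $v^{-1}(V\setminus C)$ do not meet $\partial X$. Apply Theorem~\ref{CEA} over $V\setminus C$ with $\eta=\min(\delta,\dist(-,C))$. We obtain a continuous map $v':U\to V$ which agrees with $v$ over $C$, is a homeomorphism over $V\setminus C$, and moves points by less than $2\delta$.

Apply Theorem~\ref{EK}(2) to the embedding $v'^{-1}$ of $V\setminus C$. For $\delta$ small enough, there is $\theta\in\G(X)$ equal to $v'^{-1}$ on $F$ such that $2\delta+2\|\theta\|<\min(\eps,\kappa)$. The second property of $\kappa$ gives $\theta(B)\subset U$. The map $k=v'\theta:\theta^{-1}(U)\to V$ moves points by less than $\kappa$, and $k^{-1}(y)=\{y\}$ for $y\in F$. If exactly one of $x$ and $k(x)$ were in $B$, we would have $k(x)\in F$, hence $x=k(x)$, which is absurd. Thus $k^{-1}(B)=B$.

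Let $k'$ be equal to $k$ on $B$ and to the identity elsewhere. It is continuous, since $k$ fixes the frontier of $B$. Put $u=k'\theta^{-1}$. Then $\|u\|<\eps$, the map $u$ agrees with $v'$ over $B$, and its other point inverses are single points. So $u$ is cell-like and agrees with $u_i$ over $C_i$. In particular it agrees with the identity over $C_0$, and it belongs to $\M(X)$.
\end{proof}

From now on, we apply Section~\ref{cones} to the category $\M(X)_0^{op}$ and to the functor $A$ given by the right action on the space $\M(X)$. Explicitly:
\begin{itemize}
\item a \textit{diagram} $g$ on $P$ is a family $g_{pq}\in\M(X)$, for $p\leq q$, with $g_{pp}=\id$ and $g_{pq}g_{qr}=g_{pr}$;
\item a cone $f$ over $g$ is a family of continuous maps $f_p:|P_{\leq p}|\to\M(X)$ with $f_q(t)=f_p(t)g_{pq}$;
\item a family $w_p\in\M(X)$ with $w_pg'_{pq}=g_{pq}w_q$ transforms $(g,f)$ into $(g',fw)$.
\end{itemize}
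We say that $g$ is \textit{$\eps$-small} if $\|g_{pq}\|<\eps$ for all $p\leq q$, and that $f$ is \textit{$\eps$-small} if $\|f_p(t)\|<\eps$ for all $p$ and $t$.

\begin{prop} \label{extend}
For all $d$ and $\eps>0$, there is $\delta>0$ such that the following holds for every $\delta$-small diagram $g$ on a finite poset $P$ of dimension at most $d$.
\begin{enumerate}
\item Every $\delta$-small cone over the restriction of $g$ to a lower set $Q$ extends to an $\eps$-small cone over $g$.
\item Any two $\delta$-small cones over $g$ define homotopic maps $|P|\to|E(A)|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition~\ref{dense}, choose $\delta=\eps_0\leq\dots\leq\eps_d=\eps$ so that maps from compact polyhedra to the $2\eps_{k-1}$-ball around the identity are null-homotopic in the $\eps_k$-ball. We construct $f_p$ for $p\notin Q$, with values in the $\eps_k$-ball, by induction on $k=\dim P_{\leq p}$. For $k=0$, take the identity. For $k>0$, the maps $f_qg_{qp}$ with $q<p$ agree on overlaps, and they define a map from $|P_{<p}|$ to the $2\eps_{k-1}$-ball. It extends to $|P_{\leq p}|$, which is the topological cone on $|P_{<p}|$.

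(2) Let $\Lambda$ be the poset $0<2>1$. Apply (1), with $d+1$ in place of $d$, to the lower set $P\times\{0,1\}$ of $P\times\Lambda$.
\end{proof}

The following proposition is the heart of the proof. It joins a small diagram to the trivial diagram by two small transformations.

\begin{prop} \label{patch}
Let $V_0$ be an open neighborhood of $\partial X$. For all $d$ and $\eps>0$, there is $\delta>0$ with the following property. Let $g$ be a $\delta$-small diagram on a finite poset $P$ of dimension at most $d$, all of whose maps agree with the identity over $V_0$. Then there are a subdivision $P'$, an $\eps$-small diagram $z$ on $P'$, and maps $\alpha_\tau,\beta_\tau\in\M(X)$ with $\|\alpha_\tau\|,\|\beta_\tau\|<\eps$, such that
\[\alpha_\sigma\,g_{\mu\sigma,\mu\tau}=z_{\sigma\tau}\alpha_\tau\quad\hbox{and}\quad\beta_\sigma=z_{\sigma\tau}\beta_\tau\qquad\hbox{for all }\sigma\leq\tau.\]
\end{prop}

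\begin{proof}
\textit{Step 1: the cover and the collapses.} This step does not depend on $P$ or $g$. Choose a compact neighborhood $C_0\subset V_0$ of $\partial X$, and let $K$ be the closure of $X\setminus C_0$. Let $\rho>0$. Since $\dim K\leq n$, the set $K$ is the union of $n+1$ finite families of pairwise disjoint nonempty compact sets of diameter less than $\rho$ \cite{Ost65}. List these sets as $C_1,\dots,C_m$, one family after the other. Choose open sets $V_j\supset C_j$ of diameter less than $\rho$ which are still disjoint within each family.

Write $i\prec j$ if $1\leq i<j$ and $V_i\cap V_j\neq\varnothing$. A sequence $i\prec\dots\prec j$ has at most $n+1$ terms. Let $I(j)$ consist of $j$ and of all $i$ for which there is such a sequence. Let $S_i$ be the $(n+1)\rho$-neighborhood of $V_i$. It meets $K$, it has diameter less than $(2n+3)\rho$, and it contains the $\rho$-neighborhood of $C_j$ whenever $i\in I(j)$.

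Apply Proposition~\ref{absorb} with $\Gamma=\{\id_X\}$, $N=d$ and $D=2^d$ to the poset of subsets $T\subset\{1,\dots,m\}$ with at most $d$ elements. Its constant does not depend on $m$. So, if $\rho$ was chosen small enough, there are maps $w_T\in\M(X)$ with $\|w_T\|<\eps/2$ such that
\begin{equation}\label{wT}
w_T\hbox{ is constant on }S_i\hbox{ for }i\in T,\qquad w_Tw_{T'}=w_T\hbox{ for }T'\subsetneq T.
\end{equation}
For $0\leq i\leq m$, choose also open sets $V_i=V_i^0\supset V_i^1\supset\dots\supset V_i^m\supset C_i$ with $\overline{V_i^j}\subset V_i^{j-1}$.

\textit{Step 2: the patched maps.} A \textit{state} is a sequence $a=(a_1,\dots,a_m)$ of pairwise comparable elements of $P$. Put
\[\ell_j=\ell_j(a)=\max\{a_i\mid i\in I(j)\}.\]
If $i\prec j$, then $I(i)\subset I(j)$ and $\ell_i\leq\ell_j$. By induction on $j$, we construct maps $u_j(a)\in\M(X)$, \textit{depending only on the restriction of $a$ to $I(j)$}, such that:
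\begin{enumerate}
\item[(a)] $u_j(a)$ agrees with the identity over $V_0^j$;
\item[(b)] $u_j(a)$ agrees with $u_i(a)g_{\ell_i\ell_j}$ over $V_i^j$ for all $i\prec j$.
\end{enumerate}
Write $u_i(a;p)=u_i(a)g_{\ell_ip}$ for $p\geq\ell_i$.

Suppose the construction done for the indices less than $j$. For $i<j$, the map $u_i(a;p)$ agrees over $V_0^{j-1}$ with $g_{\ell_ip}$, hence with the identity. For $i<i'<j$ and $p\geq\ell_i,\ell_{i'}$, the maps $u_i(a;p)$ and $u_{i'}(a;p)$ agree over $V_i^{j-1}\cap V_{i'}^{j-1}$. Indeed, either this set is empty, or $i\prec i'$ and we precompose (b) with $g_{\ell_{i'}p}$. We can therefore apply Proposition~\ref{glue} to the identity and the maps $u_i(a;\ell_j)$ for $i\prec j$, with the sets $\overline{V_i^j}\subset V_i^{j-1}$ for $i=0$ and $i\prec j$. These data depend only on the restriction of $a$ to $I(j)$. We choose one solution $u_j(a)$ for each restriction.

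For $p\geq\max a$, a last application of Proposition~\ref{glue}, with the sets $C_i\subset V_i^m$, gives a map $u(a;p)\in\M(X)$. It agrees with the identity over $C_0$, and with $u_j(a;p)$ over $C_j$ for $1\leq j\leq m$.

Proposition~\ref{glue} has been used in $m+1$ successive stages, with sets fixed in Step~1. Choosing its constants from the last stage to the first, we find $\delta<\rho/3$, independent of $P$, $g$ and $a$, for which the construction is possible and
\[\|u(a;p)\|<\min(\eps/2,\rho/3).\]

\textit{Step 3: the subdivision.} For $t\in|P|$, define
\[a_j(t)=p_i\qquad\hbox{where}\qquad s_{i-1}(t)<\frac{j}{m+1}\leq s_i(t).\]
These elements lie in the support of $t$, so $a(t)$ is a state. The function $a_j$ is constant near $t$ unless $j/(m+1)$ is one of the numbers $s_i(t)$, which happens for at most $d$ indices $j$.

For a simplex $\tau$ of a subdivision $P'$, let $T(\tau)$ be the set of $j$ such that $a_j$ is not constant on the union of the simplices containing $\tau$. By Lebesgue's lemma, we can choose $P'$ so that each $T(\tau)$ has at most $d$ elements. Note that $T(\tau)\subset T(\sigma)$ for $\sigma\leq\tau$. Let $\widehat\tau$ be the barycenter of $\tau$, and put $u_\tau=u(a(\widehat\tau);\mu\tau)$.

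Let $\sigma\leq\tau$. We compare $u_\tau$ with $u_\sigma g_{\mu\sigma,\mu\tau}$. Both agree with the identity over $C_0$. The states $a(\widehat\sigma)$ and $a(\widehat\tau)$ coincide outside $T(\sigma)$. So, if $I(j)\cap T(\sigma)=\varnothing$, both maps agree over $C_j$ with
\[u_j(a(\widehat\tau);\mu\tau)=u_j(a(\widehat\sigma);\mu\tau).\]
The sets $C_0,\dots,C_m$ cover $X$. If the two maps differ at $x$, it follows that $u_\tau(x)\in C_j$ for some $j\geq1$ such that $I(j)\cap T(\sigma)$ contains an index $i$. The two values are at distance less than $\rho$, so both lie in $S_i$. By \eqref{wT}, we obtain
\begin{equation}\label{key}
w_{T(\sigma)}u_\tau=w_{T(\sigma)}u_\sigma g_{\mu\sigma,\mu\tau}.
\end{equation}

\textit{Step 4: the diagram $z$.} Put $\beta_\tau=w_{T(\tau)}$ and $\alpha_\tau=\beta_\tau u_\tau$. For $\sigma\leq\tau$, put
\[z_{\sigma\tau}=\begin{cases}\id&\hbox{if }T(\tau)=T(\sigma),\\ w_{T(\sigma)}&\hbox{if }T(\tau)\subsetneq T(\sigma).\end{cases}\]
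The second part of \eqref{wT} shows that $z$ is a diagram and that $z_{\sigma\tau}\beta_\tau=\beta_\sigma$. By \eqref{key}, we then have $z_{\sigma\tau}\alpha_\tau=\beta_\sigma u_\tau=\alpha_\sigma g_{\mu\sigma,\mu\tau}$. All these maps are at distance less than $\eps$ from the identity.
\end{proof}

\section{The main theorem}
\label{mainsec}

\begin{prop} \label{makesmall}
There is an open neighborhood $V_0$ of $\partial X$ with the following property. For every $\delta>0$, every cone can be changed by moves into a cone $(g,f)$ such that $g$ and $f$ are $\delta$-small and all the maps $g_{pq}$ agree with the identity over $V_0$.
\end{prop}

\begin{proof}
Subdivide until each set $f_\tau(\tau)$ has diameter less than $\delta/4$. By density, choose $h_\tau\in\G(X)$ with $\dist(f_\tau(t),h_\tau)<\delta/2$ for all $t\in\tau$. The maps $h_\tau^{-1}$ transform the cone into
\[g'_{\sigma\tau}=h_\sigma g_{\sigma\tau}h_\tau^{-1},\qquad f'_\tau=f_\tau h_\tau^{-1}.\]
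We have $\|f'_\tau(t)\|<\delta/2$. Taking any $t\in\sigma$, we also have
\[\|g'_{\sigma\tau}\|=\dist(h_\sigma g_{\sigma\tau},h_\tau)\leq\dist(h_\sigma g_{\sigma\tau},f_\sigma(t)g_{\sigma\tau})+\dist(f_\tau(t),h_\tau)<\delta.\]
This settles the case where $X$ is closed, with $V_0=\varnothing$.

For the boundary, we use the first half of Lawson's argument. Choose an open collar $\partial X\times[0,3)$. Define self-maps $k$ and $c$ of $X$, equal to the identity outside $\partial X\times[0,2]$, by
\[k(x,s)=(x,1+s/2),\qquad c(x,s)=(x,\max(0,2s-2)).\]
For $u\in\M(X)$, let $\Psi(u)$ be $kuk^{-1}$ on $k(X)$ and the identity on $\partial X\times[0,1]$. Then $\Psi$ is a continuous endomorphism of $\M(X)$, and $c\Psi(u)=uc$. Linear interpolation of the collar coordinate joins $c$ to the identity in $\M(X)$. So $c$ transforms $(g,f)$ into $(\Psi g,fc)=(\Psi g,c\Psi f)$, and a homotopy changes the latter into $(\Psi g,\Psi f)$.

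If $g$ and $f$ have first been made small enough, then $\Psi g$ and $\Psi f$ are as small as we wish. A sufficiently small map which is the identity on $\partial X\times[0,1]$ agrees with the identity over $V_0=\partial X\times[0,1/2)$.
\end{proof}

\begin{thm} \label{main}
Let $X$ be a compact topological manifold. Then $\M(X)$ is the localization of $\M(X)_0$ at all its elements, and the maps
\[B\M(X)_0\longrightarrow B\M(X)\longleftarrow B\G(X)\]
are weak homotopy equivalences.
\end{thm}

\begin{proof}
The case of dimension $0$ is trivial. By Proposition~\ref{dense}, the right-hand map is a weak equivalence and $\pi_0\M(X)$ is a group. By Theorem~\ref{criterion}(2) applied to $\M(X)^{op}$, it suffices to prove that $E(A)$ is weakly contractible. By simplicial approximation, it suffices to prove that every cone $(g,f)$ on a finite poset $P$ defines a map $|P|\to|E(A)|$ homotopic to the constant map at the vertex $\id$. Write $\sim$ for the relation between cones of defining homotopic maps.

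Let $d=\dim P$, which is unchanged by the moves. We choose three constants.
\begin{itemize}
\item Let $\eps_1$ be the constant of Proposition~\ref{extend}(2).
\item By Proposition~\ref{extend}(1) with $Q=\varnothing$, let $\eps_2\leq\eps_1/2$ be such that every $\eps_2$-small diagram of dimension at most $d$ carries an $\eps_1/2$-small cone.
\item Let $\delta\leq\eps_1$ be given by Proposition~\ref{patch} for $d$, $\eps_2$ and the set $V_0$ of Proposition~\ref{makesmall}.
\end{itemize}
By Propositions~\ref{moves} and~\ref{makesmall}, we can suppose that $g$ and $f$ are $\delta$-small and that the maps of $g$ agree with the identity over $V_0$. Take $P'$, $z$, $\alpha$ and $\beta$ as in Proposition~\ref{patch}, and let $(g',f')$ be the subdivided cone. Choose an $\eps_1/2$-small cone $e$ over $z$. Let $\mathbf{1}$ be the diagram on $P'$ all of whose maps are the identity. Then
\[(g,f)\sim(g',f')\sim(g',e\alpha)\sim(z,e)\sim(\mathbf{1},e\beta)\sim(\mathbf{1},\id).\]
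The first relation is a subdivision. The third and the fourth are the transformations $\alpha$ and $\beta$. The second and the fifth hold by Proposition~\ref{extend}(2), since the diagrams and the cones involved are $\eps_1$-small. The last cone defines the constant map.
\end{proof}

Let $\CE_n$ be the ordinary category of closed $n$-manifolds and cell-like maps. For a closed $n$-manifold $Z$, the \textit{structure space} of $Z$ is the disjoint union of homotopy orbit spaces
\[\coprod_X\{\hbox{homotopy equivalences }Z\to X\}_{h\Homeo(X)}.\]
Here and below, $X$ runs over the closed $n$-manifolds up to homeomorphism.

\begin{cor} \label{moduli}
\begin{enumerate}
\item There is a weak equivalence $B\CE_n\simeq\coprod_XB\Homeo(X)$.
\item For every compact metric space $Z$, there is a weak equivalence \[B(Z{\downarrow}\CE_n)\simeq\coprod_X\TOP(Z,X)_{h\Homeo(X)},\] where the objects of $Z{\downarrow}\CE_n$ are all the continuous maps from $Z$ to closed $n$-manifolds.
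\item Let $Z$ be a closed $n$-manifold. Consider the equivalence relations $R$ on $Z$ such that $Z/R$ is a closed $n$-manifold and $Z\to Z/R$ is a homotopy equivalence. Put $R\leq R'$ if $R\subset R'$ and $Z/R\to Z/R'$ is cell-like. The classifying space of this poset is weakly equivalent to the structure space of $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{CEA}, the source and the target of a map of $\CE_n$ are homeomorphic. So $\CE_n$ is equivalent to $\coprod_X\M(X)_0$, and (1) follows.

Let $A\subset\TOP(Z,X)$ be a union of path components stable under the left action of $\M(X)$. The category of elements of $A_0$ has nerve $E(A_0)$. By Propositions~\ref{strict} and~\ref{moves}, this nerve is equivalent to the homotopy colimit of $A$ over $\M(X)_0$. A localization functor is cofinal. By Theorem~\ref{main}, the latter homotopy colimit is therefore $A_{h\M(X)}\simeq A_{h\G(X)}$. This proves (2).

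For (3), let $A$ consist of the homotopy equivalences. They are surjective, since they have degree $1$ modulo $2$ on each component. The sum over $X$ of the categories of elements is thus a preorder, and it is equivalent to the poset of the statement.
\end{proof}

We now return to the model categories of \cite{Gau19}. The category $[\PP,\Top]_0$ of enriched diagrams has a projective model structure, and its inclusion in the category $\Top^{\PP_0}$ of ordinary diagrams is a right Quillen functor \cite[Theorem~6.2 and Corollary~6.3]{Gau19}.

\begin{thm} \label{diagrams}
Let $\PP$ be one of the enriched categories of Theorem~\ref{maps} or Theorem~\ref{main}, or the opposite of one of them. Let $\W$ consist of the maps invertible in $\PP_\infty$. The inclusion $[\PP,\Top]_0\subset\Top^{\PP_0}$ induces a fully faithful functor between the underlying $\infty$-categories. Its essential image consists of the diagrams taking $\W$ to weak homotopy equivalences. The ordinary and the enriched homotopy colimits of every enriched diagram are naturally weakly equivalent.
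\end{thm}

\begin{proof}
We first recall why $[\PP,\Top]_0$ presents the $\infty$-category of functors from $\PP_\infty$ to spaces. This is true for the projective model category of simplicial diagrams over $\Sing\PP$ \cite[Proposition~4.2.4.4]{Lur09}. The functor $\Sing$, from enriched diagrams to simplicial diagrams, is right Quillen, and it preserves and reflects weak equivalences. Its left adjoint takes $\Sing\PP(X,-)\times L$ to $\PP(X,-)\times|L|$ for every simplicial set $L$, so the unit is a weak equivalence on these objects. Pushouts along maps $Y\times S^{k-1}\subset Y\times D^k$, and transfinite compositions of such pushouts, are homotopy colimits for arbitrary spaces $Y$; see the proof of \cite[Theorem~6.6]{Gau19}. By induction on cells, the unit is a weak equivalence on all cofibrant objects. The adjunction is thus a Quillen equivalence.

The same applies to $\PP_0$. The inclusion therefore presents restriction along $N\PP_0\to\PP_\infty$, which is a localization at $\W$. The first two assertions are its universal property, and the third follows from its cofinality.
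\end{proof}

For $\PP=\M([0,1])^{op}$, this theorem and \cite[Theorem~7.6]{Gau19} give back \cite[Theorems~8.1 and~8.2]{Gau19}.

\section{Concluding remarks}
\label{conclusion}

\subsection*{About compactness}
The comparison of Theorem~\ref{main} can fail for noncompact manifolds. Let $\M^+\subset\M(S^1)$ be the monoid of monotone maps of degree $1$. The product $(\M^+)^{\mathbb{N}}$ is the monoid of cell-like self-maps of $\mathbb{N}\times S^1$ preserving each circle and its orientation. Euler numbers identify $\pi_2B((\M^+)^{\mathbb{N}})$ with $\mathbb{Z}^{\mathbb{N}}$.

Lift each element of $\M^+$ to the real line so that its value at $0$ lies in $[0,1)$. This gives the usual cocycle for the Euler class on $\M^+_0$, which takes its values in $\{0,1\}$. A $2$-cycle of a discrete monoid is a finite sum. Hence only bounded sequences of Euler numbers come from $\pi_2B((\M^+)^{\mathbb{N}})_0$.

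\subsection*{Toward other categories of manifolds}
Nothing is proved here about diffeomorphisms or piecewise linear homeomorphisms. The arguments of Section~\ref{small} rest on Theorems~\ref{EK} and~\ref{CEA}, which belong to the topological category. In view of \cite{Mne07}, it is natural to ask whether the discrete monoid of piecewise linear self-maps with contractible point inverses of a closed piecewise linear manifold $X$ is a model of $BPL(X)$, at least in high dimensions.

\end{document}
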